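\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}

\title{The spectrum of a non-critical open string\\ with one end fixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bosonic string with one end fixed and the other free is quantized as an effective string, so that its conformal anomaly cancels in any dimension $D$. At large level $N$ we find the squared energy through order $N^0$ for every smooth motion without cusps. Earlier open string results at this order concern stationary rotations. The $N^0$ term is a M\"obius invariant loop integral along the curve traced by the velocity of the free end. For $D=4$ and a massless end it gives $2\alpha'E^2=N-\frac14-\frac{11}{12}\sum_k\lambda_k^2$, where the $\lambda_k$ are the Fredholm eigenvalues of this curve. The planar motions are therefore the heaviest cusp-free states of their level. We also find the universal splitting of the daughter trajectories: each quantum of the $k$th mode normal to the plane of rotation changes $2\alpha'E^2$ by $-(26-D)k^2(k^2-1)/(72N)$. Analogous formulas hold for two free ends.
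\end{abstract}

\section{Introduction}

Strings were invented to account for the nearly linear Regge trajectories of hadrons, and they kept this role after QCD replaced them as the microscopic theory. A rapidly spinning meson is long, and its flux tube should move like a relativistic string. The obstacle to a quantitative theory was the conformal anomaly, which cancels for free fields only at $D=26$. Polchinski and Strominger \cite{PS} showed that a long string can cancel it in any dimension through one interaction term with a fixed coefficient. Hellerman and Swanson \cite{HS,HS2} used this term to find the order $J^0$ part of the squared mass of a string in stationary rotation in one or two planes. Other semiclassical treatments, some with massive ends, also expand about rigid rotation \cite{BS,Zahn,SW}.

G\"ursoy and Sa\c cl\i o\u glu \cite{GS} proposed a string with one Neumann and one Dirichlet end, the ND string, as a model of a meson with one infinitely heavy quark. Quantizing the space coordinates as free fields, they obtained
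\begin{equation}\label{old}
2\alpha'E^2=N+\frac{D-1}{24},\qquad \alpha'=\frac1{2\pi T},
\end{equation}
where $T$ is the tension and all states of level $N$ are degenerate. Their Virasoro algebra has an uncancelled central term. They suggested that it might be ignored, and that the model prefers infinite $D$. However, a heavy quark breaks Poincar\'e invariance only at one end of the flux tube. The interior still needs the term of \cite{PS}.

Here we work out what this term does to the spectrum, without assuming stationary rotation. It changes the constant in (\ref{old}), and for $D\geq4$, $D\neq26$ it also lifts the degeneracy of the levels in a calculable way. The new intercept is only a short step from \cite{HS}. The main results, which to our knowledge are new for either boundary condition, are the formula for a general open string motion, its spectral form in four dimensions, and the $1/N$ splitting of all daughter trajectories.

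Section 2 sets up the theory and states what is taken from earlier work. In section 3 the anomaly term is evaluated on an arbitrary cusp-free motion. It turns out to be a functional of curves that O'Hara and Solanes \cite{OS} studied for purely geometric reasons. Section 4 gives the mass formula (\ref{mass}), its four-dimensional form (\ref{four}) with the resulting sharp bound, and the splitting (\ref{split}). It closes with the string with two free ends, where the formula of \cite{HS} is recovered as a special case. Section 5 discusses the range of validity.

\section{Quantization}

As in \cite{GS}, we take $0\leq\sigma\leq\pi/2$ and $l^2=2/(\pi T)=4\alpha'$. The space coordinates vanish at $\sigma=0$ and obey Neumann conditions at $\sigma=\pi/2$. The time coordinate obeys Neumann conditions at both ends. We assume that the string does not break, that its ends are spinless, that reflections are symmetries, and that the $X^\mu$ are the only massless world-sheet fields.

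In conformal gauge, with $\partial_\pm=\frac12(\partial_\tau\pm\partial_\sigma)$, the action is \cite{PS,HS}
\begin{equation}\label{action}
S=\int\ud\tau\,\ud\sigma\left[2T\,\partial_+X\cdot\partial_-X+\frac{26-D}{24\pi}\,\partial_+\Phi\,\partial_-\Phi\right],
\qquad \Phi=\ln(-\partial_+X\cdot\partial_-X).
\end{equation}
The second term brings the central charge to 26. The theory is an expansion in the inverse size of the string. Since $X^2\sim\alpha'N$, a term that scales as $X^p$ contributes at order $N^{p/2}$ to the world-sheet Hamiltonian.

We use two published results on the terms omitted from (\ref{action}).
\begin{itemize}
\item All other bulk terms scale as $X^{-2}$ or lower \cite{PS,HS}.
\item At a free end, the allowed operators are polynomials in $\partial_\tau^pX\cdot\partial_\tau^qX$, multiplied by the quarter-integer power of $(\partial_\tau^2X)^2$ that makes them marginal. Up to total derivatives and constraints, all of them scale as $X^{-1/2}$ or lower, except $[(\partial_\tau^2X)^2]^{1/4}$. The coefficient of this last operator represents the light quark mass \cite{HS,HS2}.
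\end{itemize}

At the fixed end it is enough to count derivatives. The constant term is the heavy quark mass, and we measure the energy $E$ from it. Let $\e$ be the unit vector along the string at this end. There is no term with one derivative, because $\e\cdot\ud\e/\ud X^0=0$, a straight world line has no geodesic curvature, and reflections forbid the $\epsilon$ tensor. Two-derivative terms such as $(\ud\e/\ud X^0)^2$ \cite{LW} shift $E$ by the inverse square of the length, and hence $\alpha'E^2$ by $O(N^{-1/2})$.

In the rest frame gauge of \cite{GS}, the general solution of the free equations is
\begin{equation}\label{sol}
X^0=L\tau,\qquad \mathbf X=\frac L2\int_{\tau-\sigma}^{\tau+\sigma}\n(s)\,\ud s,
\qquad |\n|=1,\qquad \n(s+\pi)=-\n(s).
\end{equation}
The condition $|\n|=1$ is the Virasoro constraint, and the last condition is the Neumann one. A motion is thus a closed curve on the sphere $S^{D-2}$, as in \cite{KT}. The velocity of the free end is $\n(\tau+\pi/2)$. The energy is $E=L/l^2$, and the oscillators are defined by $L\n=l\sum_{k\ \rm odd}\boldsymbol\alpha_ke^{-iks}$. Classically, therefore,
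\begin{equation}
N=\frac12\sum_{k\ \rm odd}\boldsymbol\alpha_{-k}\cdot\boldsymbol\alpha_k=\frac{L^2}{2l^2}=2\alpha'E^2 .
\end{equation}

Each space coordinate has odd frequencies and zero-point energy $\frac12[\zeta(-1)-2\zeta(-1)]=\frac1{24}$. These give the constant in (\ref{old}). We must also include $X^0$, whose even frequencies give $\zeta(-1)=-\frac1{12}$, and the ghosts, which give $+\frac16$. The mass shell condition is then
\begin{equation}\label{shell}
N-2\alpha'E^2+\frac{D+1}{24}+\delta H=0,
\end{equation}
where $\delta H$ contains the interactions. Here $N$ includes the oscillators of $X^0$, which vanish on (\ref{sol}).

We treat $\delta H$ by degenerate perturbation theory. The spectrum of $N$ is integral, so the flow it generates has period $2\pi$. A unitary transformation removes the terms of $\delta H$ that change $N$. At first order it leaves the average of $\delta H$ over this flow, as in the theory of eigenvalue clusters \cite{Wein}. Thus $N$ remains an integer label, and the averaged operator splits each level.

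Take a wave packet of large level $N$, concentrated on a solution (\ref{sol}) of fixed shape $\n$. Up to relative order $1/N$, the expectation value of the averaged operator is its classical value. The action is stationary on the unperturbed orbit, so this value is
\begin{equation}\label{avg}
\langle\delta H\rangle=-\frac1{2\pi}\int_0^{2\pi}\ud\tau\int_0^{\pi/2}\ud\sigma\;\delta\mathcal L ,
\end{equation}
with the interaction Lagrangian $\delta\mathcal L$ evaluated on (\ref{sol}). For stationary motions this is the formula used in \cite{HS}.

The interactions also correct the other Virasoro conditions. This displaces the wave packet by an amount of first order in the perturbation, and so affects (\ref{avg}) only at second order. Each further order involves a commutator of functionals of the shape and costs a factor $1/N$. The largest perturbation is the light quark mass, of order $N^{1/4}$, so second order effects are $O(N^{-1/2})$.

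\section{The anomaly as a loop integral}

Define
\begin{equation}
s=\tau+\sigma,\qquad t=\tau-\sigma+\pi,\qquad u=t-s,\qquad m=\tfrac12(s+t).
\end{equation}
The free end is at $u=0$ and the fixed end at $u=\pi$. From (\ref{sol}), $\partial_+X=\frac L2(1,\n(s))$ and $\partial_-X=\frac L2(1,\n(t))$. Dropping a constant from $\Phi$, we have
\begin{equation}
\Phi=\ln\Delta,\qquad \Delta=|\n(s)-\n(t)|^2,
\end{equation}
and the induced metric is $\frac14L^2\Delta\,(-\ud\tau^2+\ud\sigma^2)$.

We call the motion \emph{regular} if $\n$ is smooth, $\n'$ never vanishes, and the curve does not meet itself. The last condition says that the world sheet has no cusps. The second says that the free end always accelerates. For a regular motion the function
\begin{equation}\label{h}
h(s,t)=\ln\frac{\Delta}{4\sin^2(u/2)}=\sum_{j,k\in\mathbb Z}h_{jk}\,e^{i(js+kt)}
\end{equation}
is real, symmetric and smooth on the whole torus of $s$ and $t$. We describe this torus by $0\leq m<2\pi$ and $-\pi<u\leq\pi$. Differentiating (\ref{h}) gives
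\begin{equation}\label{three}
\partial_s\Phi\,\partial_t\Phi=-\cot^2\frac u2-2\cot\frac u2\;\partial_uh+\partial_sh\,\partial_th .
\end{equation}
Since $h$ is even in $u$, only the first term is singular.

Remove a narrow strip $|u|<\delta(m)$, whose width may depend on $m$, and integrate (\ref{three}). For the first term we use
$$\int_{\delta<|u|<\pi}\cot^2\frac u2\,\ud u=\frac8\delta-2\pi+O(\delta).$$
For the second, the average of $h$ over $m$ is $h_{00}+2\sum_{k\geq1}h_{-k,k}\cos ku$, and $\int_{-\pi}^{\pi}\cot\frac u2\sin ku\,\ud u=2\pi$ for $k\geq1$. The third is given by Parseval's identity. The result is
\begin{equation}\label{cut}
\iint_{|u|>\delta(m)}\partial_s\Phi\,\partial_t\Phi\;\ud s\,\ud t=-8\oint\frac{\ud m}{\delta(m)}+4\pi^2w+O(\delta),
\end{equation}
where
\begin{equation}\label{w}
w=1+4\sum_{k\geq1}k\,h_{-k,k}+\sum_{j,k\in\mathbb Z}jk\,|h_{jk}|^2 .
\end{equation}

The number $w$ has two invariances. First, it does not change under
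\begin{equation}\label{weyl}
\Phi\to\Phi+f(s)+f(t),
\end{equation}
because this alters only $h_{j0}$ and $h_{0k}$, which do not contribute to (\ref{w}).

Second, it does not depend on the parametrization of the curve. Reversing the orientation obviously preserves (\ref{w}). Let $s=\gamma(\tilde s)$ with $\gamma'>0$. The integrand of (\ref{cut}), together with $\ud s\,\ud t$, is invariant. A constant cutoff $\tilde\delta$ in the new parameter corresponds to
$$\delta(m)=\tilde\delta\,\gamma'(\gamma^{-1}(m))+O(\tilde\delta^3).$$
Then $\oint\ud m/\delta(m)=2\pi/\tilde\delta+O(\tilde\delta)$, and comparing (\ref{cut}) in the two parameters gives $\tilde w=w$.

A residual conformal transformation reparametrizes the curve and rescales the null vectors $\partial_\pm X$, which is a change of the form (\ref{weyl}). Hence $w$ is gauge invariant, and we were entitled to compute it in the rest frame gauge. A M\"obius transformation of the sphere also acts as in (\ref{weyl}), so $w$ is M\"obius invariant.

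To identify $w$, write
$$\partial_s\Phi\,\partial_t\Phi=-\frac{2\,\n'(s)\cdot\n'(t)}{\Delta}-\partial_s\partial_t\Phi,
\qquad \partial_s\partial_t\Phi=\frac1{2\sin^2(u/2)}+\partial_s\partial_th .$$
The integral of $\partial_s\partial_t\Phi$ has no finite part. Therefore
\begin{equation}\label{loop}
w=-\frac1{2\pi^2}\;{\rm f.p.}\oint\!\!\oint\frac{\ud\n(s)\cdot\ud\n(t)}{|\n(s)-\n(t)|^2},
\end{equation}
where f.p.\ denotes the finite part. This has the form of one-photon exchange in a four-dimensional Wilson loop. The quantity $\pi^2w/2$ is the energy of O'Hara and Solanes, who proved its M\"obius invariance for plane and space curves \cite{OS}.

We still need a covariant choice of $\delta(m)$. The Gaussian curvature of the world sheet is
$$\frac{8\,\partial_s\partial_t\Phi}{L^2\Delta}=\frac{16}{L^2|\n'(m)|^2u^4}\,[1+O(u^2)].$$
Removing the region near the free end where it exceeds $\epsilon^{-2}$ gives
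$$\delta(m)=2\left(\frac{\epsilon}{L|\n'(m)|}\right)^{1/2}[1+O(\epsilon/L)].$$
The divergent term in (\ref{cut}) is then $-8\pi(L/\epsilon)^{1/2}Q$, up to terms that vanish with $\epsilon$, where
\begin{equation}\label{Q}
Q=\frac1{2\pi}\oint|\n'(s)|^{1/2}\,\ud s .
\end{equation}
At the free end $(\partial_\tau^2X)^2=L^2|\n'|^2$, so $L^{1/2}Q$ is exactly the average of the light quark mass operator. One counterterm thus removes the divergence for all regular motions at once. No other covariant regulator can change the finite part, since no boundary operator scales as $X^0$ (the zeroth power of $X$).

One period of the world sheet covers the half $0<u<\pi$ of the torus, and $\ud\tau\,\ud\sigma=\frac12\ud s\,\ud t$. The integrand is even in $u$. From (\ref{action}), (\ref{avg}) and (\ref{cut}), the finite contribution of the anomaly term is
\begin{equation}\label{dH}
\langle\delta H\rangle=-\frac{26-D}{24\pi}\cdot\frac1{2\pi}\cdot\frac14\cdot4\pi^2w=-\frac{26-D}{48}\,w .
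\end{equation}

\section{The spectrum}

Inserting (\ref{dH}) in (\ref{shell}), we obtain for every regular motion
\begin{equation}\label{mass}
\boxed{\;2\alpha'E^2=N+\mu N^{1/4}Q+\frac{D+1}{24}-\frac{26-D}{48}\,w+O(N^{-1/4})\;}
\end{equation}
Here $\mu$ is the renormalized coefficient of the light quark mass operator. It is the only free constant, it is the same for all states, and $\mu=0$ describes a massless end. For $D=26$ and $\mu=0$, formula (\ref{mass}) gives $\alpha'E^2=\frac N2+\frac{25}{16}-1$. This is the known spectrum of the critical string with 25 ND directions.

For a regular motion in a plane, the curve is a great circle traversed once. We may parametrize it by angle, so that $h=0$ and $w=1$. The leading trajectory is such a motion, with $J=N$. For $\mu=0$ it obeys
\begin{equation}\label{lead}
J=2\alpha'E^2+\frac{8-D}{16}+O(J^{-1/4}).
\end{equation}
The doubled slope of \cite{GS} survives, but the intercept for $D=4$ is $\frac14$, while (\ref{old}) gives $-\frac18$.

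In four dimensions $w$ can be evaluated for all regular motions. Project $S^2$ stereographically to the complex plane from a point off the curve. Then
$$\Delta=\frac{4\,|z(s)-z(t)|^2}{(1+|z(s)|^2)(1+|z(t)|^2)},$$
and by (\ref{weyl}) we may replace $\Delta$ with $|z(s)-z(t)|^2$.

The image is a smooth Jordan curve. Let $g(\zeta)=c\zeta+c_0+c_1\zeta^{-1}+\cdots$ map $|\zeta|>1$ conformally onto its exterior. By the Kellogg--Warschawski theorem, $g$ extends smoothly to $|\zeta|=1$ with $g'\neq0$ \cite{Pomm}. We may therefore use the parametrization $z(s)=g(e^{is})$. The Grunsky coefficients $b_{jk}$ are defined by
\begin{equation}
\ln\frac{g(\zeta)-g(\omega)}{\zeta-\omega}=\ln c-\sum_{j,k\geq1}b_{jk}\,\zeta^{-j}\omega^{-k}.
\end{equation}
At $\zeta=e^{is}$ and $\omega=e^{it}$, twice the real part of this function is $h$. Thus $h_{-j,-k}=-b_{jk}$ and $h_{jk}=-\bar b_{jk}$ for $j,k\geq1$, and all coefficients with indices of opposite sign vanish. Equation (\ref{w}) becomes
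\begin{equation}\label{grunsky}
w=1+2\sum_{j,k\geq1}jk\,|b_{jk}|^2=1+2\sum_{k\geq1}\lambda_k^2 ,
\end{equation}
where the $\lambda_k$ are the singular values of the matrix $\sqrt{jk}\,b_{jk}$. By a result of Schiffer \cite{Schiffer}, these are the Fredholm eigenvalues of the curve, in the convention where $\pm\lambda_k$ are the nontrivial eigenvalues of its double layer operator. For $\mu=0$ we arrive at
\begin{equation}\label{four}
\boxed{\;2\alpha'E^2=N-\frac14-\frac{11}{12}\sum_{k\geq1}\lambda_k^2+O(N^{-1/4}),\qquad D=4\;}
\end{equation}

Since $b_{j1}=c_j/c$, the sum vanishes only if $g$ is linear, that is, only for a circle. A circle on $S^2$ that is invariant under $\n\to-\n$ is a great circle. Hence, through order $N^0$, every regular motion in four dimensions satisfies
\begin{equation}\label{bound}
2\alpha'E^2\leq N-\tfrac14,
\end{equation}
with equality if and only if the motion lies in a plane. Lower bounds on the energy of plane curves were already given in \cite{OS}, and we do not claim $w\geq1$ as a new geometric fact.

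This bound is special to four dimensions. For $D\geq5$ take
\begin{equation}\label{helix}
\n=(ae^{is},\,be^{3is})\in\mathbb C^2,\qquad a^2+b^2=1,\qquad a,b>0 .
\end{equation}
This is a regular motion, with angular momenta $J_1=a^2N$ and $J_2=b^2N/3$ in the two planes. Let $r$ be the root of $r+1/r=-1+ia/b$ with $|r|<1$. Then
$$h=\ln[a^2+b^2(1+2\cos u)^2]={\rm const}+\ln|1-re^{iu}|^2+\ln|1-\bar re^{iu}|^2 .$$
So $h_{-k,k}=-p_k/k$ with $p_k=r^k+\bar r^k$, and (\ref{w}) gives
\begin{equation}\label{pk}
w=1-4\sum_{k\geq1}p_k-2\sum_{k\geq1}p_k^2 .
\end{equation}
Summing the series,
\begin{equation}\label{twoplane}
w=1-8\,{\rm Re}\frac r{1-r}-4\,{\rm Re}\frac{r^2}{1-r^2}-\frac{4|r|^2}{1-|r|^2}.
\end{equation}
With $N=J_1+3J_2$, this fixes the two-plane trajectories of the ND string. As $a\to0$, $r$ tends to a primitive cube root of unity and $w\to-\infty$. For small $b$, on the other hand, $w=1+16b^2+O(b^4)$.

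We turn to the daughter trajectories, for any $D\geq4$. A motion close to rigid rotation in the $X^1X^2$ plane can be written as
\begin{equation}
\n=\frac{(\cos(s+\eta),\,\sin(s+\eta),\,\y)}{\sqrt{1+|\y|^2}},
\end{equation}
where $\y$ has $D-3$ components. The condition $\n(s+\pi)=-\n(s)$ requires
$$\eta=\sum_{k=2,4,\ldots}\eta_ke^{-iks}+{\rm c.c.},\qquad \y=\sum_{k=1,3,\ldots}\y_ke^{-iks}+{\rm c.c.}$$
We have absorbed the constant part of $\eta$ in a rotation. Even modes lie in the plane of rotation, and odd modes are normal to it.

Let $J$ be the angular momentum in this plane. The quantity $N-J$ generates a shift of $s$ combined with a rotation, under which mode $k$ has frequency $k$. At quadratic order, therefore, $N-J=\sum_kkN_k$, where $N_k$ is the occupation number of mode $k$, summed over polarizations.

To normalize the modes, write $n^1+in^2=\sum_ja_je^{ijs}$. Equation (\ref{sol}) gives $J=N\sum_j|a_j|^2/j$. To second order,
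$$|a_1|^2=1-2\sum_k|\eta_k|^2-2\sum_k|\y_k|^2,\qquad |a_{1\pm k}|^2=|\eta_k|^2 .$$
It follows that
\begin{equation}\label{occ}
kN_k=2N|\y_k|^2\quad(k\ \rm odd),\qquad kN_k=\frac{2Nk^2}{k^2-1}\,|\eta_k|^2\quad(k\ \rm even).
\end{equation}

In computing $w$ we may use $s+\eta$ as the parameter. This removes $\eta$ and changes $\y$ only at second order. After dropping terms of the form (\ref{weyl}),
$$h=\frac{|\y(s)-\y(t)|^2}{4\sin^2(u/2)}+O(\y^4).$$
The remainder is smooth, because its numerator also has a double zero at $s=t$. The average of the leading term over $m$ is
$$2\sum_k|\y_k|^2\,\frac{\sin^2(ku/2)}{\sin^2(u/2)}=2\sum_k|\y_k|^2\sum_{|j|<k}(k-|j|)\,e^{iju}.$$
The last sum in (\ref{w}) is quartic in $\y$. Using $\sum_{j=1}^{k-1}j(k-j)=k(k^2-1)/6$, we find to quadratic order
\begin{equation}\label{hess}
w=1+\frac43\sum_{k\ \rm odd}k(k^2-1)|\y_k|^2=1+\frac2{3N}\sum_{k\ \rm odd}k^2(k^2-1)N_k .
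\end{equation}
The factor $k(k^2-1)$ is familiar from slightly deformed circular Wilson loops \cite{SY}. For the curve (\ref{helix}) with small $b$ we have $|\y_3|^2=b^2/2$, and (\ref{hess}) gives $1+16b^2$, in agreement with (\ref{twoplane}).

Similarly, $|\n'|^{1/2}=1+\frac12\eta'-\frac18\eta'^2+\frac14(|\y'|^2-|\y|^2)+\cdots$, so that
\begin{equation}\label{Qhess}
Q=1+\frac1{8N}\Big(2\sum_{k\ \rm odd}-\sum_{k\ \rm even}\Big)k(k^2-1)N_k .
\end{equation}

The quadratic forms (\ref{hess}) and (\ref{Qhess}) are already diagonal, so they are quantized by taking the $N_k$ to be integers. Let $E_N$ be the energy of the leading state of the same level $N$. For fixed occupation numbers and large $N$,
\begin{equation}\label{split}
\boxed{\;\begin{aligned}
2\alpha'(E^2-E_N^2)={}&\frac{\mu}{8N^{3/4}}\Big(2\sum_{k\ \rm odd}-\sum_{k\ \rm even}\Big)k(k^2-1)N_k\\
&-\frac{26-D}{72N}\sum_{k\ \rm odd}k^2(k^2-1)N_k+O(N^{-5/4})
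\end{aligned}\;}
\end{equation}

The error here is smaller than in (\ref{mass}), for the following reason. Each term omitted from (\ref{mass}) has the form $N^{-p}F[\n]$ with $p\geq\frac14$, where $F$ is smooth near the rigid rotation and invariant under rotations and shifts of $s$. Every mode has nonzero frequency under $N-J$, so $F$ has no linear term. By (\ref{occ}) the amplitudes are $O(N^{-1/2})$. Thus $F$ differs from its value in the leading state by $O(1/N)$, and the omitted term contributes $O(N^{-5/4})$ to the difference. Cubic terms in $Q$ and $w$ contribute at most at orders $N^{-5/4}$ and $N^{-3/2}$. Ordering constants are common to all states of the level and cancel. So the $1/N$ term in (\ref{split}) is universal, although the $1/N$ term in $E_N^2$ itself is not.

The first line of (\ref{split}) is the classical effect of a mass at the end, of the kind studied in \cite{Zahn2,SW}. It differs from the second line in its dependence on both $N$ and $k$. The mode $k=1$ only rotates the state, and it correctly receives no shift.

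For $D=4$, the highest weight states are those with $N_1=0$. Each partition of $N-J$ into parts $k\geq2$ gives one multiplet of spin $J$. With $\mu=0$, the first values of $2\alpha'(E^2-E_N^2)$ at order $1/N$ are as follows:
\begin{itemize}
\item $J=N-2$: one multiplet, with no shift;
\item $J=N-3$: one multiplet, shifted by $-22/N$;
\item $J=N-4$: two multiplets, $4$ and $2+2$, with no shift;
\item $J=N-5$: two multiplets, $3+2$ shifted by $-22/N$ and $5$ shifted by $-550/(3N)$.
\end{itemize}

Little changes when both ends are free. Take $0\leq\sigma\leq\pi$ and work in the center of mass frame. The condition $\n(s+\pi)=-\n(s)$ is replaced by $\oint\n\,\ud s=0$, and the zero-point energy is $-(D-2)/24$. One period of the world sheet now covers the whole torus, which doubles (\ref{dH}). For massless ends,
\begin{equation}\label{NN}
\alpha'M^2=N-\frac{D-2}{24}-\frac{26-D}{24}\,w+O(N^{-1/4}).
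\end{equation}
For $D=4$ this reads $\alpha'M^2=N-1-\frac{11}6\sum_k\lambda_k^2$. The normal modes $\y_k$ now exist for all $k\geq1$, and each quantum shifts $\alpha'M^2$ by
\begin{equation}\label{NNsplit}
-\frac{(26-D)\,k^2(k^2-1)}{36N}.
\end{equation}

This allows a check against \cite{HS}. Their open string solution is $\n=(ae^{is},be^{2is})$, with $J_1=a^2N$ and $J_2=b^2N/2$. Here $h=\ln[a^2+4b^2\cos^2(u/2)]$, so (\ref{pk}) applies with
$$p_k=\left(\frac{\rho-1}{\rho+1}\right)^k,\qquad \rho=\sqrt{\frac{J_1}{J_1+8J_2}} .$$
We find
\begin{equation}
w=1-2(\rho-1)-\frac{(\rho-1)^2}{2\rho}=4-\frac{3J_1+4J_2}{\sqrt{J_1(J_1+8J_2)}} .
\end{equation}
With this value, (\ref{NN}) is exactly equation (19) of \cite{HS}. Its expansion for $J_2\ll J_1$ also reproduces the case $k=2$ of (\ref{NNsplit}).

\section{Concluding Remarks}

Once its anomaly is cancelled, the ND string has no need of an infinite dimension. The heavy quark mass is the coefficient of a constant boundary term and is unrelated to $D$. The anomaly cannot be ignored, however. Its cancellation leaves the term $w$ in the spectrum, which lifts the degeneracy of (\ref{old}) at order $N^0$ for general motions and at order $1/N$ near the leading trajectory.

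The statements about $w$ are exact for all regular curves. The statements about energies are terms in an asymptotic expansion. They rest on semiclassical perturbation theory and on the classification of operators quoted in section 2. They are not uniform in the shape, and they say nothing about the lowest levels or about the very rough strings that dominate the density of states. The coefficients in (\ref{split}) are large, and we have neglected quark spin and the recoil of the heavy quark. We therefore do not expect (\ref{split}) to describe the presently known mesons.

The main open case is that of cusps. In four dimensions the regular motions form an open set, but so do the motions whose curve crosses itself transversally. At such a crossing the integral (\ref{loop}) in general diverges logarithmically, and the world-sheet curvature reaches the string scale. Extending (\ref{four}) to these motions would require an effective description of the cusp itself.

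\begin{thebibliography}{99}

\bibitem{PS} J. Polchinski and A. Strominger, Phys. Rev. Lett. \textbf{67} (1991) 1681.

\bibitem{HS} S. Hellerman and I. Swanson, ``String theory of the Regge intercept'', Phys. Rev. Lett. \textbf{114} (2015) 111601, arXiv:1312.0999.

\bibitem{HS2} S. Hellerman and I. Swanson, ``Boundary operators in effective string theory'', JHEP \textbf{04} (2017) 085, arXiv:1609.01736.

\bibitem{BS} M. Baker and R. Steinke, Phys. Rev. \textbf{D65} (2002) 094042, hep-th/0201169.

\bibitem{Zahn} J. Zahn, ``The semi-classical energy of open Nambu-Goto strings'', arXiv:1605.07928.

\bibitem{SW} J. Sonnenschein and D. Weissman, ``Quantizing the rotating string with massive endpoints'', arXiv:1801.00798.

\bibitem{GS} U. G\"ursoy and C. Sa\c cl\i o\u glu, ``An open bosonic string with one end fixed'', hep-th/0102003.

\bibitem{OS} J. O'Hara and G. Solanes, ``M\"obius invariant energies and average linking with circles'', arXiv:1010.3764.

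\bibitem{LW} M. L\"uscher and P. Weisz, JHEP \textbf{07} (2004) 014, hep-th/0406205; O. Aharony and M. Field, JHEP \textbf{01} (2011) 065, arXiv:1008.2636.

\bibitem{KT} T. W. B. Kibble and N. Turok, Phys. Lett. \textbf{B116} (1982) 141.

\bibitem{Wein} A. Weinstein, Duke Math. J. \textbf{44} (1977) 883.

\bibitem{Pomm} Ch. Pommerenke, \textit{Boundary Behaviour of Conformal Maps}, chapter 3, Springer (1992).

\bibitem{Schiffer} M. Schiffer, ``Fredholm eigenvalues and Grunsky matrices'', Ann. Polon. Math. \textbf{39} (1981) 149.

\bibitem{SY} G. W. Semenoff and D. Young, ``Wavy Wilson line and AdS/CFT'', hep-th/0405288.

\bibitem{Zahn2} J. Zahn, ``The excitation spectrum of rotating strings with masses at the ends'', arXiv:1310.0253.

\end{thebibliography}
\end{document}
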